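\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Speed Scaling with a Solar Cell\\ in Almost Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A processor with $k$ discrete speeds must finish $n$ jobs between their release
times and deadlines, using only energy that a solar cell feeds into a battery at
a constant rate. We ask for the smallest rate that suffices. Barcelo, Kling,
Nugent, and Pruhs solved this problem in time $O(kn^9)$ for well-separated
speeds. We give an exact combinatorial algorithm for that setting with runtime
$n^2k\cdot(nk)^{o(1)}$. We also remove the restriction on the speeds: for
arbitrary speed/power pairs, we test a given rate in time $O(n^2k^4\log^2n)$ and
find the optimal rate in time $O(n^4k^6\log^3n)$.
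\end{abstract}

\section{Introduction}
For a device that lives on a fixed battery charge, a good schedule is one that
uses little energy. A device that harvests its energy must also use it late
enough, since nothing can be spent before it has been collected. The two goals
conflict. Postponing a job relieves the battery now, but forces a higher and
less efficient speed later. We show that this conflict can be resolved by
repeating one operation: making energy more expensive on a prefix of the time
horizon.

\paragraph{Problem \& Model in a Nutshell}
We use the model of Barcelo, Kling, Nugent, and Pruhs~\cite{BKNP}.
\begin{enumerate}
\item[(a)] There are $n$ preemptable jobs, each with a size, a release time, and
a deadline.
\item[(b)] The processor idles at no cost, or runs at one of the speeds
$s_1<\dots<s_k$, where speed $s_i$ draws power $P_i>0$.
\item[(c)] A battery of unlimited capacity starts empty and is charged at rate
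$R$.
\end{enumerate}
A rate is \emph{feasible} if all jobs can be finished on time without
overdrawing the battery. We seek the least feasible rate $R^*$. Put $s_0=P_0=0$
and $\Delta_i=(P_i-P_{i-1})/(s_i-s_{i-1})$. As in~\cite{BKNP}, the speeds are
\emph{well-separated} if $\Delta_{i+1}=c\Delta_i$ for all $i$ and some $c>1$.

\paragraph{Results in a Nutshell}
The main theorem of~\cite{BKNP} computes $R^*$ for well-separated speeds in time
$O(kn^9)$. We improve both the bound and the hypothesis.

\begin{theorem}\label{thm:sep}
For well-separated speeds, $R^*$ and an optimal schedule can be computed in time
$n^2k\cdot2^{O(\sqrt{\log(nk)\log\log(nk)})}$.
\end{theorem}

\begin{theorem}\label{thm:gen}
For arbitrary speeds and powers, the feasibility of a given rate can be decided
in time $O(n^2k^4\log^2n)$. The rate $R^*$ and an optimal schedule can be
computed in time $O(n^4k^6\log^3n)$.
\end{theorem}

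The algorithms are deterministic, exact, and combinatorial. Time counts
arithmetic operations and comparisons, and on rational inputs all numbers have
polynomial length. Whenever $k$ is polynomial in $n$, Theorem~\ref{thm:sep} gains
a factor $n^{7-o(1)}$ over~\cite{BKNP}. Whether almost quadratic time is also
possible for arbitrary speeds remains open.

\paragraph{Context \& Related Results}
Speed scaling with deadlines goes back to Yao, Demers, and Shenker~\cite{YDS},
who minimized total energy. Bansal, Chan, and Pruhs~\cite{BCP} introduced the
recharge rate objective for continuous speeds and asked for a simple
combinatorial algorithm. The algorithm of~\cite{BKNP} is the closest earlier
work, and we know of no later one designed for this problem. It lowers $R$
continuously and repairs the schedule at several kinds of events. Its authors
suggest that a different approach might be more suitable.

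General tools also apply. Testing a \emph{fixed} rate is a generalized flow
problem with $O(n)$ nodes and $\tilde O(nk)$ capacitated arcs. The algorithm of
Olver and V\'egh~\cite{OV} solves it exactly in time $\tilde O(n^3k^3)$. The
randomized interior point method of Jiang, Kapralov, Li, and Sidford~\cite{JKLS}
solves it up to error $\delta$ in time
$\tilde O((nk+n^{1.5})\operatorname{polylog}(W/\delta))$, where $W$ bounds the
magnitudes in the input. That can be faster than our test, but it is approximate
and depends on the numbers. Two recent preprints~\cite{OAI,LP50} announce
strongly polynomial algorithms for all linear programs, the second with exponent
$50$. Our contribution therefore lies in the runtimes and the combinatorial
structure, not in strong polynomiality as such.

We build on several known ideas. The primal-dual view is that of~\cite{BKNP},
and our price gaps correspond to their depletion points and speed level jumps.
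Raising the dual variables of a steepest set is familiar from minimum cost
flows~\cite{Hassin} and discrete convex analysis~\cite{Murota}. We also use
Edmonds' greedy algorithm~\cite{Edmonds}, Topkis' monotonicity
argument~\cite{Topkis}, Megiddo's parametric search~\cite{Meg79}, and a
divide-and-conquer scheme in the style of Fujishige~\cite{Fujishige} and of Li
and Yao~\cite{LY}. The new ingredients are the fact that prefixes suffice
(Lemma~\ref{lem:delay} and Theorem~\ref{thm:correct}), a recursive rate search
(Lemma~\ref{lem:narrow}), and a data structure for increasing speed profiles
(Lemma~\ref{lem:stair}).

\paragraph{Outline}
Section~\ref{sec:overview} gives the ideas. Sections~\ref{sec:lp}
and~\ref{sec:notation} set up the linear program and state the structural
results, and Section~\ref{sec:alg} presents the algorithms. The appendices
contain the proofs.

\section{Approach \& Overview}\label{sec:overview}

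\paragraph{Optimality Conditions}
Give energy a price that does not increase over time. For any moment, the
\emph{priced deficit} of a schedule is the value of the energy consumed so far
minus the value of the energy harvested so far. A feasible schedule never has a
positive priced deficit. Thus a rate is infeasible if, at some moment, every
schedule has a positive one. Our algorithm looks for prices that prove this, and
finds a feasible schedule if there are none.

\paragraph{A Simple Example}
Take the instance from~\cite[Sect.~2]{BKNP}. Speeds $1$ and $2$ draw powers $1$
and $4$. One job has size $3$ and window $[0,4)$, the other size $2$ and window
$[1,2)$. Let $R=17/8$. At price $1$, the cheapest schedule uses energies
$(1,4,2)$ in $[0,1)$, $[1,2)$, $[2,4)$. The priced deficits at times $1,2,4$ are
$(-9/8,\,3/4,\,-3/2)$. The largest occurs at time $2$, so we raise the price
before time $2$. At price $3$ it becomes equally cheap to run the long job
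entirely in $[2,4)$. This gives energies $(0,4,5)$ and priced deficits
$(-51/8,\,-3/4,\,0)$. None is positive, and the algorithm reports that $R$ is
feasible.

Neither of these two schedules is feasible itself. A feasible one lies between
them and keeps work $1/4$ in $[0,1)$. For smaller rates the last priced deficit,
$17-8R$, is positive. Hence $R^*=17/8$.

\paragraph{Algorithmic Intuition}
In general, we compute the latest among the cheapest schedules, find its largest
priced deficit, and raise all prices before that moment by a common factor.
Implicitly, the device starts with a loan of energy, and we withdraw the loan
while keeping the schedule optimal. Since only prefixes are raised, earlier
energy only ever becomes more expensive relative to later energy. This bounds
the number of steps by $O(n^2k^2)$, and by $O(nk)$ for well-separated speeds.

\paragraph{From Testing a Rate to Finding It}
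Parametric search turns the test into an optimization algorithm, at the cost of
a few complete tests per step. For well-separated speeds we avoid most of this
cost. The prices after a given number of steps are monotone in $R$, so we can
determine the outcome of many steps at once by binary search on the sum of their
exponents. Each round of that search is a shorter parametric search, which we
solve recursively.

\section{Structural Optimality via Primal-Dual Analysis}\label{sec:lp}

\subsection{Model}
Job $j$ has size $p_j>0$, release time $r_j\ge0$, and deadline $d_j>r_j$. Let
$\bar p=\sum_jp_j$ and $n\ge2$. We assume that speed $s_k$ suffices to meet all
deadlines; otherwise no rate is feasible, which earliest deadline first (EDF)
detects. Then $0<R^*\le P_k$. We discard every pair $(s_i,P_i)$ that is not a
vertex of the lower convex hull of $(s_0,P_0),\dots,(s_k,P_k)$. Afterwards
$0<\Delta_1<\dots<\Delta_k$.

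Time $0$, the release times, and the deadlines divide time into $m\le2n$
\emph{slots} $t=1,\dots,m$ of lengths $\ell_t>0$. For $a\in\{0,\dots,m\}$,
\emph{cut} $a$ separates the slots $t\le a$ on its left from the slots $t>a$ on
its right. Let $W_j$ be the interval of slots available to job $j$. For a set
$U$ of slots, put $p(U)=\sum_{j:W_j\subseteq U}p_j$. This function is
supermodular. Amounts of work $w_t\ge0$ with total $\bar p$ can be assigned to
the jobs if and only if $\sum_{t\in I}w_t\ge p(I)$ for every interval $I$, and
then EDF finds an assignment (Horn's condition~\cite{Horn}).

\subsection{Linear Programming Formulation}
Slot $t$ consists of $k$ \emph{layers} $e=(t,i)$. Such a layer holds up to
$u_e=\ell_t(s_i-s_{i-1})$ work, at energy $\Delta_i$ per unit. For $0\le y\le u$
put
\[
w_t(y)=\sum_iy_{t,i},\qquad E_t(y)=\sum_i\Delta_iy_{t,i},\qquad
D_a(y)=\sum_{t\le a}\bigl(E_t(y)-R\ell_t\bigr).
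\]
Let $Y$ be the polytope of those $y$ for which $w(y)$ can be assigned to the
jobs. We call its points \emph{allocations}.

The rate $R$ is feasible if and only if some $y\in Y$ has $D_a(y)\le0$ for all
$a$. Indeed, given a schedule, put the work of each slot into its lowest layers.
By convexity, $E_t(y)$ is at most the energy the schedule uses in slot $t$.
Conversely, given $y$, realize the average speed $w_t(y)/\ell_t$ by the two
neighboring speeds, the slower one first. This uses at most $E_t(y)$ energy. The
battery level is then concave within each slot, so it suffices to check it at
the cuts.

For a set $S$ of layers, let $f(S)$ be the largest amount of work that can be
processed in $S$. By the max-flow min-cut theorem,
\begin{equation}\label{eq:rank}
f(S)=\bar p-\max_U\bigl(p(U)-g_S(U)\bigr),\qquad
g_S(U)=\sum_{(t,i)\in S,\ t\in U}u_{t,i}.
\end{equation}
The function $f$ is submodular, and $Y$ is its base polytope~\cite{Meg74}. We
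use Edmonds' theorem~\cite{Edmonds} in the following form. For every order of
the layers there is a \emph{greedy allocation} $y\in Y$ with $y(S)=f(S)$ for all
prefixes $S$ of the order. It minimizes over $Y$ every linear cost whose
coefficients are nondecreasing along the order.

\paragraph{Structural Properties for Optimality}
A \emph{price vector} is a sequence
$\lambda_0\ge\lambda_1\ge\dots\ge\lambda_m\ge\lambda_{m+1}=1$, whose first and
last entries serve only for bookkeeping. Cut $a$ is a \emph{gap} if
$\lambda_a>\lambda_{a+1}$. Layer $e=(t,i)$ has price $q_e=\lambda_t\Delta_i$.
Let
\[
\Phi(\lambda)=\min_{y\in Y}\sum_eq_ey_e,\qquad
G_R(\lambda)=\Phi(\lambda)-R\sum_{t=1}^m\lambda_t\ell_t,
\]
and let $Y(\lambda)$ be the set of allocations that attain $\Phi(\lambda)$.

\begin{definition}[Witness]
A \emph{witness} for $\lambda$ at rate $R$ is a pair $(y,B)$ with
$y\in Y(\lambda)$ and $D_a(y)\le B$ for all cuts $a$, with equality at every
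gap.
\end{definition}
The number $B$ is the loan from Section~\ref{sec:overview}. A witness with $B=0$
yields a feasible schedule.

\begin{theorem}\label{thm:opt}
Let $\lambda$ have a witness at rate $R$.
\begin{enumerate}
\item[(a)] Among the price vectors with first entry $\lambda_0$, the vector
$\lambda$ maximizes $G_R$.
\item[(b)] If $\lambda'$ has a witness at a rate $R'>R$ and
$\lambda'_0=\lambda_0$, then $\lambda'\le\lambda$ entrywise.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:structure}.

\section{Notation}\label{sec:notation}

\begin{definition}[Latest Allocation]
The order $\prec_\lambda$ sorts the layers by increasing price and breaks ties
in favor of the later slot. Its greedy allocation is denoted by $y^\lambda$.
\end{definition}

\begin{definition}[Priced Deficit \& Step Limit]
For a cut $a$, let
\[
\psi_a(y)=\sum_{t\le a}\lambda_t\bigl(E_t(y)-R\ell_t\bigr).
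\]
Let $\rho_a(\lambda)$ be the minimum of $q_{e'}/q_e$ over all pairs
$e\prec_\lambda e'$ with $e$ left and $e'$ right of cut $a$. If there is no such
pair, let $\rho_a(\lambda)=\infty$.
\end{definition}
The tie-breaking rule gives $\rho_a(\lambda)>1$. The next lemma is the reason
why prefixes suffice. It says that work can be delayed by the same value across
all cuts at once, except where less than that value is available.

\begin{lemma}[Delay Lemma]\label{lem:delay}
Let $y\in Y(\lambda)$ and $\varphi\ge0$. Then $\psi_a(y^\lambda)\le\psi_a(y)$
for all $a$, and there is a $y'\in Y(\lambda)$ with
\[
\psi_a(y')=\max\{\psi_a(y)-\varphi,\ \psi_a(y^\lambda)\}\qquad\text{for all }a.
\]
The vectors $w(y'),E(y')$ can be computed from those of $y$ and $y^\lambda$ in
time $O(n\log n)$.
\end{lemma}
The proof is also in Appendix~\ref{app:structure}.

\section{Algorithm Description}\label{sec:alg}

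\subsection{Testing a Rate}
The \emph{price ascent} at rate $R$ starts from $\lambda=(1,\dots,1)$ and
repeats the following step.
\begin{enumerate}
\item Choose the leftmost cut $a\in\{0,\dots,m\}$ that maximizes
$\psi_a(y^\lambda)$.
\item Multiply $\lambda_0,\dots,\lambda_a$ by a finite factor $\rho$ with
$1<\rho\le\rho_a(\lambda)$.
\end{enumerate}

\begin{theorem}\label{thm:correct}
Every price vector reached by the ascent has a witness at rate $R$. If a step
chooses $a=0$, then $R$ is feasible, and a feasible schedule can be obtained in
additional time $O(n\log(nk))$ per step. If a step chooses $a\ge1$ with
$\rho_a(\lambda)=\infty$, then $R$ is infeasible.
\end{theorem}
Appendix~\ref{app:correct} proves this without using the runtime analysis. We
use two rules for the factor.

\paragraph{Long Steps}
For arbitrary speeds, we stop as soon as Theorem~\ref{thm:correct} gives an
answer, and otherwise take $\rho=\rho_a(\lambda)$. If $e$ lies in an earlier
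slot than $e'$, then $q_e/q_{e'}$ never decreases. So the order of each pair of
layers changes at most once. Every long step changes at least one pair, and
hence there are $O(n^2k^2)$ long steps.

\paragraph{Unit Steps}
For well-separated speeds, we always take $\rho=c$ and keep going after the
answer is known. (If $k=1$, let $c=2$.) Then $\lambda_t=c^{z_t}$ with integers
$z_t$. Every finite step limit is a power of $c$, so this factor is allowed.

If $a=m$ or $z_a-z_{a+1}\ge k-1$, then $\rho_a(\lambda)=\infty$. Thus at a
feasible rate, cut $m$ is never chosen, and each of the cuts $1,\dots,m-1$ is
chosen at most $k-1$ times. Consequently, after any number $H\ge mk$ of unit
steps,
\begin{equation}\label{eq:final}
R\text{ is feasible}\iff\text{cut $0$ has been chosen}\iff z_0>z_1 .
\end{equation}

\subsection{Main Algorithm}
Fix $\lambda$. Each $\psi_a(y^\lambda)$ is an affine function of $R$, and the
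slopes strictly decrease with $a$. So the chosen cut is a right-continuous step
function of $R$ with at most $m$ \emph{jumps}. They are the vertices of an upper
envelope of lines sorted by slope, and can be found in time $O(m)$.

A \emph{test} is a predicate on rates that stays true once it is true.
Feasibility is a test. Given a test, an interval $[\lo,\hi)$ is a \emph{bracket}
if the test is false at $\lo$. A \emph{refinement} of it is a bracket
$[\lo',\hi')\subseteq[\lo,\hi)$ such that $\hi'=\hi$ or the test is true at
$\hi'$. A refinement of a refinement is again a refinement. If all rates in a
bracket have reached the same prices, binary search over the jumps finds a
refinement on which the next step is also the same. This takes $O(\log m)$
evaluations of the test. For arbitrary speeds, we do this step after step, with
feasibility as the test.

For well-separated speeds we proceed faster. Fix integers $\beta\ge2$ and
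$d\ge1$ with $H=\beta^d\ge mk$. The \emph{potential} of a price vector is
$z_1+\dots+z_m$. During the first $H$ steps it lies in $\{0,\dots,mH\}$. The
following procedure receives a bracket on which all rates have reached the same
$\lambda$ after the same number of steps, and a power $h$ of $\beta$. It returns
a refinement on which the prices agree $h$ steps later.

\begin{quote}\small
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
\textsc{Narrow}$(\lambda,h,[\lo,\hi),\mathit{test})$\\
\>\textbf{if} $h=1$: \textbf{return} the refinement found by binary search over
the jumps\\
\>\textbf{repeat} $\beta$ times:\\
\>\>$v_{\min}\gets0$; \ $v_{\max}\gets mH$\\
\>\>\textbf{while} $v_{\min}<v_{\max}$:\\
\>\>\>$v\gets\lfloor(v_{\min}+v_{\max})/2\rfloor$\\
\>\>\>let $\mathit{short}(R)$ mean: $h/\beta$ steps from $\lambda$ at rate $R$
give potential $\le v$\\
\>\>\>\textbf{if} $\mathit{short}(\lo)$: $v_{\max}\gets v$\\
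\>\>\>\textbf{else}:\\
\>\>\>\>$[\cdot,x)\gets{}$\textsc{Narrow}$(\lambda,h/\beta,[\lo,\hi),\mathit{short})$\\
\>\>\>\>\textbf{if} $x=\hi$ or $\mathit{test}(x)$: $\hi\gets x$; \
$v_{\min}\gets v+1$\\
\>\>\>\>\textbf{else}: $\lo\gets x$; \ $v_{\max}\gets v$\\
\>\>$\lambda\gets$ the result of $h/\beta$ steps from $\lambda$ at rate $\lo$\\
\>\textbf{return} $[\lo,\hi)$
\end{tabbing}
\end{quote}
The main algorithm calls \textsc{Narrow} with $\lambda=(1,\dots,1)$, $h=H$, the
bracket $[0,\infty)$, and feasibility as the test. It outputs the right end of
the returned interval.

\appendix

\section{Proof of Structural Optimality Conditions}\label{app:structure}

\begin{proof}[of Theorem~\ref{thm:opt}]
(a) Let $(y,B)$ be the witness and let $\lambda'_0=\lambda_0$. Summation by
parts and $D_0=0$ give
\begin{align*}
G_R(\lambda')&\le\sum_{t=1}^m\lambda'_t\bigl(E_t(y)-R\ell_t\bigr)
=\sum_{a=0}^m(\lambda'_a-\lambda'_{a+1})D_a(y)+D_m(y)\\
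&\le(\lambda_0-1)B+D_m(y).
\end{align*}
For $\lambda'=\lambda$, both inequalities are equalities.

(b) The greedy allocation shows that
$\Phi(\lambda)=\int_0^\infty\bigl(\bar p-f(\{e:q_e\le\theta\})\bigr)\,d\theta$.
The entrywise maximum $\lambda\vee\lambda'$ intersects the two sets
$\{e:q_e\le\theta\}$, and the minimum $\lambda\wedge\lambda'$ unites them. Since
$f$ is submodular,
$\Phi(\lambda\vee\lambda')+\Phi(\lambda\wedge\lambda')\ge
\Phi(\lambda)+\Phi(\lambda')$. Both are price vectors with first entry
$\lambda_0$, so (a) yields
\begin{align*}
0&\ge G_R(\lambda\vee\lambda')-G_R(\lambda)
+G_{R'}(\lambda\wedge\lambda')-G_{R'}(\lambda')\\
&\ge(R'-R)\sum_t\ell_t\max\{\lambda'_t-\lambda_t,0\}.
\end{align*}
Hence $\lambda'\le\lambda$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:delay}]
We split $Y(\lambda)$ into independent blocks, and then delay work in the
cheapest blocks first.

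\emph{Blocks.} Write the program defining $\Phi(\lambda)$ with variables
$x_{jt}\ge0$ for $t\in W_j$ and constraints $\sum_tx_{jt}=p_j$ and
$\sum_jx_{jt}=w_t(y)$. Fix optimal dual multipliers $\alpha_j$ and $\mu_t$ for
these constraints. They satisfy $\alpha_j\le\mu_t$ for $t\in W_j$. By
complementary slackness, a feasible $(x,y)$ is optimal if and only if
\begin{enumerate}
\item[(i)] $x_{jt}>0$ implies $\alpha_j=\mu_t$, and
\item[(ii)] in slot $t$, layers cheaper than $\mu_t$ are full, and layers dearer
than $\mu_t$ are empty.
\end{enumerate}
At most one layer of slot $t$ has price $\mu_t$. So (ii) confines $w_t$ to an
interval, on which $w_t$ determines $y$ in slot $t$ and $\lambda_tE_t$ is affine
in $w_t$ with slope $\mu_t$.

Let $\theta$ be a value of $\mu$ and let $C$ be a maximal interval of slots with
$\mu_t\ge\theta$. If the set $K=\{t\in C:\mu_t=\theta\}$ is nonempty, we call it
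a \emph{block} of value $\theta$ with \emph{span} $C$. Job $j$ belongs to the
block of value $\alpha_j$ whose span contains $W_j$. This block exists because
$j$ is processed somewhere. Condition (i) says that each block processes exactly
its own jobs.

Let $X_r$ be the work in the first $r$ slots of a block $K$. The windows of its
jobs meet $K$ in intervals of $K$. By Horn's condition and (ii), the admissible
vectors $X$ are described by fixed values of $X_0$ and $X_{|K|}$ and by
\emph{difference constraints} $X_r-X_{r'}\ge\text{const}$. Choosing an
admissible vector independently in each block gives exactly the allocations in
$Y(\lambda)$. Difference constraints are preserved by entrywise minimum, by
entrywise maximum, and by subtracting a common constant from all entries.

Let $X$ and $X^*$ be the vectors of $y$ and $y^\lambda$ in a block. For small
$\varepsilon>0$, the order $\prec_\lambda$ also sorts the costs
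$q_{t,i}-\varepsilon t$. Hence $y^\lambda$ maximizes $\sum_tt\,w_t$ over
$Y(\lambda)$. It follows that $X^*\le X$, since otherwise replacing $X^*$ by
$\min\{X,X^*\}$ would increase that sum.

\emph{Delaying.} Put
$\delta_t=\lambda_t(E_t(y)-E_t(y^\lambda))=\mu_t(w_t(y)-w_t(y^\lambda))$ and
\[
F_a^{\le\theta}=\sum_{t\le a,\ \mu_t\le\theta}\delta_t,\qquad
F_a^{<\theta}=\sum_{t\le a,\ \mu_t<\theta}\delta_t,\qquad
F_a=\sum_{t\le a}\delta_t=\psi_a(y)-\psi_a(y^\lambda).
\]
The $\delta_t$ sum to zero over each block. Consider a block of value $\theta$
and the cuts inside or at the ends of its span. On these cuts, $F_a^{<\theta}$
is a constant $\kappa$, and
$F_a^{\le\theta}-F_a^{<\theta}=\theta(X_r-X_r^*)$, where $r$ counts the slots of
the block left of $a$. At a cut that belongs to no block of value $\theta$ in
this way, the difference is zero. If $X\ne X^*$, then $\theta$ is the price of a
layer and thus positive. All these differences are therefore nonnegative, and so
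$F_a\ge0$. This is the first claim.

Leave the blocks with $X=X^*$ unchanged. In every other block, set
\[
X'_r=\max\bigl\{X_r-\max\{\varphi-\kappa,0\}/\theta,\ X^*_r\bigr\}.
\]
This vector satisfies the difference constraints and has the correct end values,
so we obtain some $y'\in Y(\lambda)$. The blocks of value $\theta$ contribute
\[
\min\bigl\{\max\{\varphi-F_a^{<\theta},0\},\ F_a^{\le\theta}-F_a^{<\theta}\bigr\}
=\min\{\varphi,F_a^{\le\theta}\}-\min\{\varphi,F_a^{<\theta}\}
\]
to $\psi_a(y)-\psi_a(y')$. The sum over $\theta$ telescopes to
$\min\{\varphi,F_a\}$, as required.

\emph{Computation.} Only slots with $\delta_t\neq0$ change, and for these we
know $\mu_t=\delta_t/(w_t(y)-w_t(y^\lambda))$. In such a slot, both $\mu_tw_t$
and $\lambda_tE_t$ drop by
\[
\min\{\varphi,F_{t-1}^{\le\mu_t}+\delta_t\}-\min\{\varphi,F_{t-1}^{\le\mu_t}\}.
\]
One sweep over the slots, with a search tree keyed by $\mu_t$, gives all these
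sums. \qed
\end{proof}

\section{Runtime Analysis}\label{app:runtime}

\subsection{Well-Separated Speeds}
Throughout this subsection, $H$ is polynomial in $nk$.

\begin{lemma}\label{lem:unit}
A unit step, including the computation of the jumps, takes time
$\tau=O(n\log n\log(nk))$.
\end{lemma}
\begin{proof}
It suffices to compute $w(y^\lambda)$. The order $\prec_\lambda$ sorts the
layers by the distinct integer keys $(z_t+i)m-t$, which lie in $[0,(H+k)m]$. We
bisect this range. A subproblem consists of slots $T$, jobs $J$, and a key range
$(\kappa_1,\kappa_2]$ with the following properties. In $y^\lambda$, the slots
$T$ process exactly the jobs $J$. Their layers with key at most $\kappa_1$ are
full, and those with key above $\kappa_2$ are empty. Initially, $T$ and $J$
contain everything.

Let $\kappa$ be the integer midpoint of the range, and let $S$ consist of the
layers in $T$ with key at most $\kappa$. The capacity $g_S(\{t\})$ of a slot is
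available in constant time. The allocation $y^\lambda$ maximizes the work in
each prefix of $\prec_\lambda$. So its restriction to $T$ maximizes $y(S)$ among
all allocations of $J$ to $T$. Let $U\subseteq T$ attain the maximum
in~\eqref{eq:rank} for this smaller instance, and let $J_U$ be the jobs of $J$
with $W_j\cap T\subseteq U$. Then
\[
y^\lambda(S)=g_S(U)+\sum_{j\in J\setminus J_U}p_j .
\]
The first term bounds the work of $S$ inside $U$, and the second bounds all work
in $T\setminus U$. Equality therefore forces three things: the layers of $S$ in
$U$ are full, the layers outside $S$ in $T\setminus U$ are empty, and $U$
processes exactly $J_U$. We recurse on $(U,J_U,(\kappa,\kappa_2])$ and on
$(T\setminus U,J\setminus J_U,(\kappa_1,\kappa])$, dropping subproblems without
slots. Once a range holds a single key, at most one layer is undetermined, and
the total work determines it.

To find $U$, number the slots of $T$ consecutively and let $M_b$ be the maximum
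of $p(U)-g_S(U)$ over $U\subseteq[1,b]$ in the smaller instance. Then
\begin{equation}\label{eq:dp}
M_b=\max\Bigl\{M_{b-1},\ \max_{a\le b}\bigl(M_{a-1}+p([a,b])-g_S([a,b])\bigr)\Bigr\}.
\end{equation}
Keep the inner expression for each $a$ in a segment tree. Each slot and each job
causes one range addition, so the time is $O((|T|+|J|)\log n)$. Subproblems of
equal depth are disjoint, and the depth is $O(\log(nk))$. \qed
\end{proof}

\begin{lemma}\label{lem:narrow}
Let $L=\lceil\log_2(mH+1)\rceil+1$. The procedure \textsc{Narrow} is correct.
For $h=\beta^j$ it evaluates its test at most $\beta L$ times and otherwise
takes time $O(\beta L^{j+1}h\tau)$.
\end{lemma}
\begin{proof}
After $s$ unit steps, $\lambda_0=c^s$ at every rate. By
Theorems~\ref{thm:correct} and~\ref{thm:opt}(b), the prices after $s$ steps are
entrywise nonincreasing in $R$. This has two consequences. First,
$\mathit{short}$ is a test. Second, two rates that have the same potential after
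$s$ steps have the same prices.

We use induction on $j$; the case $j=0$ is clear. The while loop maintains two
invariants. The interval $[\lo,\hi)$ is a refinement of the input bracket, and
every rate in it reaches a potential in $[v_{\min},v_{\max}]$ after $h/\beta$
more steps. If $\mathit{short}(\lo)$ holds, then $\mathit{short}$ holds on the
whole interval, so the update is valid. Otherwise, the recursive call returns an
interval $[x',x)$ on which $\mathit{short}$ is constant and hence false. So
$\mathit{short}$ is false on $[\lo,x)$ and true on $[x,\hi)$, and both possible
updates preserve the invariants. The loop ends after at most $L$ rounds. At that
point the potential, and with it the prices, are constant on $[\lo,\hi)$. After
$\beta$ repetitions we have advanced $h$ steps.

There are at most $\beta L$ rounds in total, each with at most one evaluation of
$\mathit{test}$. Let $A_j$ bound the remaining time, so that $A_0=O(\tau)$. A
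round makes at most one recursive call and $O(\beta L)$ evaluations of
$\mathit{short}$, each of cost $\beta^{j-1}\tau$. Thus
\[
A_j\le\beta L\bigl(A_{j-1}+O(L\beta^j\tau)\bigr),\qquad\text{that is,}\qquad
\frac{A_j}{\beta^j\tau}\le L\,\frac{A_{j-1}}{\beta^{j-1}\tau}+O(\beta L^2).
\]
As $L\ge2$, this gives $A_j=O(\beta L^{j+1}\beta^j\tau)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sep}]
Let $[\lo,\hi)$ be the output of the main call. All rates in it have the same
prices after $H$ steps, and $\lo$ is infeasible. By~\eqref{eq:final}, all of
them are infeasible. Hence $\hi\ne\infty$, so $\hi$ is feasible and $R^*=\hi$.
One more run at $R^*$ gives the schedule, by Theorem~\ref{thm:correct}.

A feasibility test costs $H\tau$, so the total time is
$O(\beta L^{d+1}H\tau)$. Put $\Lambda=\log_2(4mk)$,
$d=\lceil\sqrt{\Lambda/\log_2\Lambda}\,\rceil$, and
$\beta=\lceil(mk)^{1/d}\rceil$. (If $mk=1$, take $\beta=2$.) Then $H\le2^dmk$
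and $L=O(\Lambda)$. Each of $\beta$, $2^d$, and $L^{d+1}$ is
$2^{O(\sqrt{\Lambda\log\Lambda})}$, and Lemma~\ref{lem:unit} gives the bound.

Prices are powers of $c$ with exponent at most $H$. Entries of $y^\lambda$ are
differences of values of $f$. Every nonzero tested rate is a jump, that is, the
intersection of two lines built from these numbers. So all numbers have
polynomial length. \qed
\end{proof}

\subsection{Arbitrary Speeds}
There are now more steps, so we update $y^\lambda$ instead of recomputing it. A
set $S$ of layers is a \emph{staircase} if $(t,i)\in S$ implies $(t',i')\in S$
for all $t'\ge t$ and $i'\le i$. It describes a nondecreasing speed profile and
is specified by $k$ slot indices. Every prefix of $\prec_\lambda$ is a
staircase.

\begin{lemma}\label{lem:stair}
After preprocessing in time $O(n^2k^2\log^2n)$, we can evaluate $f(S)$ for any
staircase $S$ in time $O(k^2\log^2n)$.
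\end{lemma}
\begin{proof}
Let $\eta(U)=p(U)-g_S(U)$. For an interval $I$, let
$\omega(I)=\max_{U\subseteq I}\eta(U)$. By~\eqref{eq:rank} we need
$\omega([1,m])$. The function $\eta$ is supermodular with $\eta(\emptyset)=0$,
hence superadditive on disjoint sets. It is additive on two sets if an omitted
slot lies between them. Taking the union and intersection of maximizers shows
that $\omega(I)+\omega(I')\le\omega(I\cup I')+\omega(I\cap I')$ for overlapping
intervals.

Fix a balanced binary tree over the slots. The slots split into
$\nu=O(k\log n)$ consecutive tree intervals $I_1,\dots,I_\nu$, on each of which
$S$ has constant speed. For $x<x'$ define
\[
N(x,x')=\max_{a\in I_x,\ b\in I_{x'}}
\Bigl(\omega(I_x\cap[1,a-1])+\eta([a,b])+\omega(I_{x'}\cap[b+1,m])\Bigr).
\]
Add to $N(x,x')$ the capacity of $I_{x+1}\cup\dots\cup I_{x'-1}$. The result
depends only on the two tree intervals and their two speeds, so we can tabulate
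it. To do so, first tabulate $p$ on all intervals. Then use~\eqref{eq:dp} and
its mirror image to tabulate $\omega$ on all prefixes and suffixes of tree
intervals, for each constant speed. This takes time $O(n^2k)$. The lengths of
the tree intervals sum to $O(n\log n)$, so trying all pairs $a,b$ for all pairs
of tree intervals and speeds takes time $O(n^2k^2\log^2n)$.

Let $\Omega_x=\omega(I_1\cup\dots\cup I_x)$. We claim that, for $x'\ge2$,
\begin{equation}\label{eq:coarse}
\Omega_{x'}=\max\Bigl\{\Omega_{x'-1}+\omega(I_{x'}),\
\max_{x<x'}\bigl(\Omega_x-\omega(I_x)+N(x,x')\bigr)\Bigr\}.
\end{equation}
This gives $\Omega_\nu$ in time $O(\nu^2)$ and proves the lemma.

The first term is at most $\Omega_{x'}$ by superadditivity. For the second,
superadditivity gives $N(x,x')\le\omega(I_x\cup\dots\cup I_{x'})$. Now apply the
inequality for $\omega$ to $I_1\cup\dots\cup I_x$ and
$I_x\cup\dots\cup I_{x'}$, which intersect in $I_x$.

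For the converse, let $U$ be an inclusion-maximal set that attains
$\Omega_{x'}$. If $U$ misses one of the two slots at the border between
$I_{x'-1}$ and $I_{x'}$, then $\eta(U)\le\Omega_{x'-1}+\omega(I_{x'})$.
Otherwise, let $[a,b]$ be the maximal interval in $U$ that crosses this border,
with $a\in I_x$. Let $V\subseteq I_x$ attain $\omega(I_x)$. Supermodularity
gives $\eta(U\cup V)\ge\eta(U)+\eta(V)-\eta(U\cap V)\ge\eta(U)$, so
$V\subseteq U$. In particular, $a-1\notin V$. Using subscripts for restrictions,
we obtain
\[
\eta(U_{<a})+\omega(I_x)=\eta(U_{<a})+\eta(V_{\ge a})+\eta(V_{<a})
\le\Omega_x+\omega(I_x\cap[1,a-1]).
\]
Substituting this into $\eta(U)=\eta(U_{<a})+\eta([a,b])+\eta(U_{>b})$ gives
$\eta(U)\le\Omega_x-\omega(I_x)+N(x,x')$. This proves~\eqref{eq:coarse}. \qed
\end{proof}

\begin{lemma}\label{lem:long}
The ascent with long steps runs in time $O(n^2k^4\log^2n)$.
\end{lemma}
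\begin{proof}
We keep the layers sorted by $\prec_\lambda$, in the manner of a kinetic sorted
list~\cite{BGH}. For each prefix we store its staircase and its $f$-value.
Swapping two neighbors changes just one prefix. So one query to
Lemma~\ref{lem:stair} updates $y^\lambda$, which changes in two layers. One
segment tree stores the prices $\lambda_t$. Another stores the terms
$\lambda_t(E_t(y^\lambda)-R\ell_t)$. It supports point updates, range
multiplication, and finding the leftmost maximum prefix sum, each in time
$O(\log n)$.

Suppose that $e\prec_\lambda e'$ with $e$ left and $e'$ right of cut $a$.
Somewhere between them, a left layer is directly followed by a right layer, and
their price ratio is no larger. So $\rho_a(\lambda)$ is attained by neighbors.
For each pair of indices $(i,i')$, keep a search tree of all neighbors of the
form $(t,i),(t',i')$ with $t<t'$, together with their price ratios. Layers with
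the same index appear in the list by decreasing slot. Hence, within one tree,
$t$ and $t'$ are sorted in the same way, and the pairs with $t\le a<t'$ form a
contiguous range. Finding $\rho_a(\lambda)$ takes one range minimum per tree,
and raising the prices takes one range division per tree. Both cost
$O(k^2\log n)$.

After a raise, the list is still sorted by price, and only the tie-breaking can
be wrong. While some left layer is directly followed by a right layer of equal
price, we swap the two and update the $O(1)$ affected tree entries. Layers on
the same side keep their relative order, so this ends with the new order
$\prec_\lambda$. Each swap exchanges a pair that the old and the new order rank
differently. Thus all prefixes remain staircases, and there are $O(n^2k^2)$
swaps in the entire run. Each costs $O(k^2\log^2n)$, and initialization fits
within the same total. \qed
\end{proof}

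\begin{lemma}\label{lem:size}
After each long step, every $\lambda_t$ is a product of at most $m-1$ ratios
$\Delta_i/\Delta_{i'}$.
\end{lemma}
\begin{proof}
Long steps only raise at cuts $1\le a<m$, so $\lambda_0=\lambda_1$ and
$\lambda_m=1$. Call two slots \emph{tied} if they contain layers of equal price.
It suffices to show that the ties connect all slots after the step.

By right-continuity, the run up to and including this step is the same for all
rates in some interval $[R,R+\varepsilon)$. Let $\lambda$ be the vector obtained
by using a factor strictly between $1$ and the step limit instead. No tie of
$\lambda$ crosses the cut $a$. By Theorems~\ref{thm:correct}
and~\ref{thm:opt}(a), $\lambda$ maximizes $G_{R'}$ for its value of $\lambda_0$,
for every $R'\in[R,R+\varepsilon)$.

Suppose that some connected component $T$ of the ties contains neither slot $1$
nor slot $m$. Multiply the prices in $T$ by $1+\xi$, where $|\xi|$ is small.
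This preserves $\prec_\lambda$. It also gives a price vector, because slots of
equal price are tied. The value $G_{R'}$ changes by
$\xi\sum_{t\in T}\lambda_t(E_t(y^\lambda)-R'\ell_t)$. So this sum vanishes for
every $R'$ in an interval, which is impossible.

Hence all slots left of $a$ are connected to slot $1$, and all others to slot
$m$. Completing the step keeps these ties and adds one across the cut. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:gen}]
Theorem~\ref{thm:correct} and Lemma~\ref{lem:long} give the feasibility test. To
find $R^*$, start with the bracket $[0,\infty)$ and simulate the long steps.
Before each step, refine the bracket by binary search over the jumps, so that
all its rates choose the same cut. The list and $y^\lambda$ depend on $R$ only
through these choices. The simulation ends with one answer for the whole bracket
$[\lo,\hi)$, and this answer is ``infeasible'' because $\lo$ is infeasible. As
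before, $R^*=\hi$.

The search uses $O(n^2k^2\log n)$ feasibility tests, which dominate the runtime.
One more run at $R^*$ gives the schedule in additional time
$O(n^3k^2\log(nk))$. By Lemma~\ref{lem:size}, all prices have polynomial length.
So do the jumps, and so do the values and pending factors in the trees, which
are formed from $y^\lambda$, the input, and the prices at various steps. \qed
\end{proof}

\section{Algorithm Correctness}\label{app:correct}

\begin{proof}[of Theorem~\ref{thm:correct}]
Summation by parts gives, for all $y$, $B$, and $a$,
\begin{equation}\label{eq:abel}
\lambda_0B-\psi_a(y)=\lambda_a\bigl(B-D_a(y)\bigr)
+\sum_{b=0}^{a-1}(\lambda_b-\lambda_{b+1})\bigl(B-D_b(y)\bigr).
\end{equation}
Let $Z$ be a set of cuts that contains all gaps. Then the following conditions
are equivalent:
\begin{enumerate}
\item[(D)] $D_b(y)\le B$ for all $b$, with equality on $Z$;
\item[(P)] $\psi_b(y)\le\lambda_0B$ for all $b$, with equality on $Z$.
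\end{enumerate}
Indeed, under either condition, induction on $a$ shows that the sum
in~\eqref{eq:abel} vanishes.

\emph{Maintaining a witness.} Initially there are no gaps, so $y^\lambda$ and
$B=\max_bD_b(y^\lambda)$ form a witness. Now let $(y,B)$ be a witness for
$\lambda$, and let the step choose cut $a$. Put
$B'=\psi_a(y^\lambda)/\lambda_0$. By Lemma~\ref{lem:delay} and (P), we have
$\lambda_0B'\le\psi_a(y)\le\lambda_0B$. Apply Lemma~\ref{lem:delay} with
$\varphi=\lambda_0(B-B')$. The resulting $y'\in Y(\lambda)$ satisfies
\[
\psi_b(y')=\max\{\psi_b(y)-\lambda_0B+\lambda_0B',\ \psi_b(y^\lambda)\}
\le\lambda_0B'\qquad\text{for all }b.
\]
The first term attains this bound at every gap, and the second attains it at
$b=a$. So $(y',B')$ satisfies (P), and hence (D), where $Z$ consists of $a$ and
the gaps of $\lambda$. This is the set of gaps of the new price vector
$\lambda'$.

It remains to show $y'\in Y(\lambda')$. Since $\rho\le\rho_a(\lambda)$, the new
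layer prices are still nondecreasing along $\prec_\lambda$. Thus
$y^\lambda\in Y(\lambda')$. The new cost of any allocation is its old cost plus
$(\rho-1)\psi_a$ plus a constant. The allocations $y'$ and $y^\lambda$ have the
same old cost and the same value of $\psi_a$. Hence $y'\in Y(\lambda')$, and
$(y',B')$ is a witness for $\lambda'$.

\emph{Feasibility.} If $a=0$, then $B'=0$, so $D_b(y')\le0$ for all $b$ and $R$
is feasible. To obtain the schedule, we carry the vectors $w,E$ of the witness
along, using Lemma~\ref{lem:delay} once per step, and finish with EDF. Once the
outcomes of its comparisons are fixed, each update is an affine map of
$(w,E,B)$ whose coefficients are formed from the prices, $y^\lambda$, and the
input. For both step rules these have polynomial length, so the length of the
witness grows by only a polynomial amount per step.

\emph{Infeasibility.} If $a\ge1$, then $\psi_a(y^\lambda)>\psi_0(y^\lambda)=0$,
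because $a$ is the leftmost maximizer. If also $\rho_a(\lambda)=\infty$, then
every layer right of $a$ precedes every layer left of $a$. So $\prec_\lambda$
also sorts the costs that equal $0$ on the right and $q_e$ on the left. Hence
$y^\lambda$ minimizes $\psi_a$ over all of $Y$, and $\psi_a(y)>0$ for every
allocation $y$. By~\eqref{eq:abel} with $B=0$, every allocation has $D_b(y)>0$
for some $b$. Thus $R$ is infeasible. \qed
\end{proof}

\end{document}
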